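\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fr}{\mathfrak{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
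\newcommand{\ct}{\mathrm{t}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\title{A cohomological classification of group gradings on incidence algebras of locally finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an indecomposable commutative ring, $G$ an arbitrary group, and $P$ a locally finite poset of any cardinality. We classify the $G$-gradings of the incidence algebra $I(P,R)$ up to isomorphism. For finite $P$, Hindi and Sch\"utzer reduced this problem to polynomial conditions on structure constants. We remove the finiteness hypothesis and solve those conditions. Every grading is continuous, has finite support, and determines a quotient of the $2$-skeleton of the order complex of $P$. Over each triangle of the quotient, the structure constants are a common unit times a function from a finite list. These functions take roots of unity as values and are given by a trace formula in twisted group algebras of finite nilpotent subgroups of $G$. The local solutions are glued by a cohomology class. As applications, we determine exactly over which rings every finite poset has finitely many gradings with a given support, and we show that, for finite $G$, the classification is the same over all algebraically closed fields of characteristic not dividing $2|G|$.
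\end{abstract}

\section{Introduction}\label{sec:intro}

Since Rota's work on M\"obius inversion \cite{Rota}, incidence algebras have been studied for their ring structure as well as for their use in combinatorics. Their automorphisms were described early on \cite{Stanley,Baclawski}. Their group gradings have proved harder to describe. Miller and Spiegel \cite{MS} gave conditions under which a grading is isomorphic to a good one, that is, one in which all matrix units are homogeneous. For finite posets over a field, Santulo, Souza and Yasumura \cite{SSY} obtained a triangular decomposition with group algebras on the diagonal, under a restriction on the characteristic or on the group. Dos Santos and Yasumura \cite{DY} studied the products of the off-diagonal blocks for abelian groups. In infinite dimension, Sch\"utzer and Yasumura \cite{SY} classified the gradings of triangular algebras relative to a well-ordered basis, which include the incidence algebra of $\mathbb N$ over a field.

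The most general classification we know of is that of Hindi and Sch\"utzer \cite[Theorem 9.6]{HS}, for a finite poset $P$, an indecomposable commutative ring $R$ and any group $G$. Their invariant includes the structure constants of the multiplication between the blocks. The constants which occur are characterized by polynomial conditions \cite[Propositions 9.7 and 9.9]{HS}. These conditions are solved there in one example, and are shown to have finitely many solutions up to equivalence over algebraically closed fields of characteristic zero.

Our main result, Theorem~\ref{thm:main}, improves on this in two ways. First, it holds for \emph{every locally finite poset}. We assume neither countability nor the existence of extremal elements, and the grading is not assumed to be continuous or to have finite support. Second, it \emph{solves the polynomial conditions}, and this is new for finite posets too. The conditions split into local ones, whose solutions are listed in Theorem~\ref{thm:face}. What remains is a single linear equation between cohomology classes. Two consequences are a necessary and sufficient condition on $R$ for finiteness of the number of gradings (Corollary~\ref{cor:finite}) and the independence of the characteristic (Corollary~\ref{cor:closed}). In particular, finiteness holds over algebraically closed fields of every characteristic, and fails over $\QQ$ for a poset with six elements.

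The present work builds on \cite{HS}. The description of the blocks by double cosets, the coefficient systems and the form of graded isomorphisms are due to its authors for finite posets, and Sections~\ref{sec:frames} and~\ref{sec:isos} adapt their arguments. We include proofs, so that nothing here depends logically on \cite{HS}. The new arguments are in Sections~\ref{sec:idempotents}, \ref{sec:faces} and~\ref{sec:classification}. Other borrowed ideas are credited where they are used.

Notation is set up in Section~\ref{sec:prelim}. In Section~\ref{sec:idempotents} we prove that gradings are continuous and construct a complete family of homogeneous idempotents. Section~\ref{sec:frames} records the graded Peirce decomposition in a combinatorial object, called a frame. Section~\ref{sec:faces} determines the possible products of two blocks, and Section~\ref{sec:isos} treats isomorphisms. The classification, its consequences and two examples occupy Section~\ref{sec:classification}.

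\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a group, $P$ is a poset whose intervals $[x,y]$ are finite, and $R$ is an \emph{indecomposable} commutative ring: $1\neq0$, and these are its only idempotents. The \emph{incidence algebra} $\A=I(P,R)$ consists of all $R$-valued functions on the pairs $x\leq y$, with product
\[
(ff')(x,z)=\sum_{y\in[x,z]}f(x,y)f'(y,z).
\]
We write $e_{xy}$ for the characteristic function of $(x,y)$, and $d_Q=\sum_{x\in Q}e_{xx}$ for finite $Q\subseteq P$. Each evaluation $f\mapsto f(x,x)$ is an algebra homomorphism, and $e_{xx}fe_{xx}=f(x,x)e_{xx}$. An element whose diagonal entries are units is invertible (see \cite{SO}). Hence the ideal $\Z$ of functions with zero diagonal lies in the Jacobson radical. With $R$ discrete, pointwise convergence makes $\A$ a complete Hausdorff topological algebra in which the powers of $\Z$ tend to zero.

\begin{lemma}\label{lem:topology}
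For finite nonempty $Q\subseteq P$, let $\J_Q=\{f\mid f(x,x)=0\text{ for all }x\in Q\}$ and $\N_Q=(\J_Q)^{|Q|}$. The ideals $\N_Q$ are open and form a base of neighbourhoods of $0$.
\end{lemma}
\begin{proof}
The idempotent $1-d_Q$ lies in $\J_Q$, hence in $\N_Q$. If $f$ vanishes on $Q\times Q$, then $f=(1-d_Q)f+d_Qf(1-d_Q)\in\N_Q$. So $\N_Q$ is open. If $[x,y]\subseteq Q$, every weakly increasing sequence of $|Q|+1$ elements of $[x,y]$ has two equal consecutive terms. Hence all elements of $\N_Q$ vanish at $(x,y)$.
\end{proof}

A \emph{$G$-grading} on $\A$ is a decomposition $\A=\bigoplus_{g\in G}\A^g$ into $R$-submodules with $\A^g\A^h\subseteq\A^{gh}$. The components of $f$ are denoted by $f^g$, and the \emph{support} is $\{g\mid\A^g\neq0\}$. The subalgebra $\A^1$ contains $1$ and the inverse of each of its elements that is invertible in $\A$. Two gradings are \emph{isomorphic} if an $R$-algebra automorphism carries one to the other, degree by degree.

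Let $\mu_n(R)=\{\zeta\in R\mid\zeta^n=1\}$. The following fact is standard.

\begin{lemma}\label{lem:roots}
Let $n$ be a positive integer invertible in $R$. If $1\neq\zeta\in\mu_n(R)$, then $\zeta-1$ is a unit. The group $\mu_n(R)$ is finite cyclic, and an element of order $d$ in it is a root of the $d$-th cyclotomic polynomial.
\end{lemma}
\begin{proof}
The idempotent $n^{-1}\sum_{i=0}^{n-1}\zeta^i$ is annihilated by $\zeta-1$, so it is $0$. It is also congruent to $1$ modulo $\zeta-1$, so $\zeta-1$ is a unit. Thus $\mu_n(R)$ embeds in the multiplicative group of any residue field. The last claim follows by factoring $\zeta^d-1$, since $\zeta^j-1$ is a unit for $0<j<d$.
\end{proof}

For a finite abelian group $H$ put $\wh H=\Hom(H,R^\times)$. If $|H|\in R^\times$, the lemma gives $|\wh H|\leq|H|$, with equality exactly when $R^\times$ has an element whose order is the exponent of $H$. We call $H$ \emph{split} if $|H|\in R^\times$ and $|\wh H|=|H|$. Subgroups, quotients and finite products of split groups are split. By the lemma, the usual character theory applies to them. In particular the Fourier transform $RH\to R^{\wh H}$ is an isomorphism, and characters extend from subgroups.

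Finally, $\Delta$ denotes the $2$-skeleton of the order complex of $P$. Thus $\Delta_1$ is the set of pairs $x<y$ and $\Delta_2$ is the set of triples $x<y<z$. Let $C^i(\Delta)$ be the group of all functions $\Delta_i\to R^\times$, and put
\[
\delta a(x,y,z)=\frac{a(x,y)\,a(y,z)}{a(x,z)},\qquad B^2(\Delta)=\delta C^1(\Delta),\qquad H^2(\Delta)=\frac{C^2(\Delta)}{B^2(\Delta)}.
\]

\section{Gradings and homogeneous idempotents}\label{sec:idempotents}

In this section $\A$ carries an arbitrary $G$-grading. In \cite[Section 4]{HS} homogeneous idempotents are obtained from extremal elements of $P$. As these need not exist, we work instead with the maps
\[
\phi_x\colon\A\longrightarrow RG,\qquad \phi_x(f)=\sum_{g\in G}f^g(x,x)\,g\qquad(x\in P).
\]
Each is a homomorphism of graded algebras, and the augmentation of $\phi_x(f)$ is $f(x,x)$.

\begin{definition}\label{def:classes}
Let $H_x$ be the set of $g\in G$ such that $f(x,x)\neq0$ for some $f\in\A^g$. It is shown below to be a finite abelian group. For $\lambda\in\wh H_x$ write $y=\lambda x$ if $H_y=H_x$ and
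\[
f(y,y)=\lambda(h)f(x,x)\qquad(h\in H_x,\ f\in\A^h).
\]
The existence of such a $\lambda$ is an equivalence relation on $P$. Its equivalence classes are the \emph{classes} of the grading, and we put $H_O=H_x$ for $x$ in the class $O$. The grading is \emph{normalized} if $d_O\in\A^1$ for every class $O$.
\end{definition}

If $y=\lambda x$, then evaluation at $(y,y)$ is $\lambda\circ\phi_x$. So, for fixed $x$, each of $y$ and $\lambda$ determines the other. We shall prove the following.

\begin{theorem}\label{thm:normal}
Let $I(P,R)$ be graded by $G$.
\begin{enumerate}
\item For each class $O$, the group $H_O$ is split and $\wh H_O$ acts simply transitively on $O$.
\item The projections $f\mapsto f^g$ are continuous.
\item Conjugation by an element of $1+\Z$ carries the grading to a normalized one.
\item Every class is an antichain, and the support of the grading is finite.
\end{enumerate}
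\end{theorem}

The proof needs two lemmas. The finiteness argument in the first is adapted from the proof of \cite[Theorem 3.1]{HS}.

\begin{lemma}\label{lem:image}
The set $H_x$ is a finite abelian subgroup of $G$ whose order is a unit in $R$. Moreover $\phi_x(\A)=RH_x$ and $\phi_x(e_{xx})=|H_x|^{-1}\sum_{h\in H_x}h$.
\end{lemma}
\begin{proof}
We have $\phi_x(\A)=\bigoplus_gI_g\,g$, where the $I_g=\{f(x,x)\mid f\in\A^g\}$ are ideals with $I_1=R$ and $I_gI_h\subseteq I_{gh}$. The idempotent $\varepsilon=\phi_x(e_{xx})=\sum_gc_g\,g$ has augmentation $1$, and $c_g\in I_g$. The identity $e_{xx}fe_{xx}=f(x,x)e_{xx}$ gives
\begin{equation}\label{eq:corner}
I_g\,(\varepsilon-\varepsilon g\varepsilon)=0\qquad(g\in G).
\end{equation}
Fix a maximal ideal $\mm$, put $\FF=R/\mm$, and denote reduction by a bar. The set $H=\{g\mid I_g\not\subseteq\mm\}$ is a submonoid of $G$ containing the finite nonempty support $S$ of $\bar\varepsilon$. For $g\in H$ we have $\bar\varepsilon g\bar\varepsilon=\bar\varepsilon$, so $g\in S^{-1}SS^{-1}$. Thus $H$ is finite, and is therefore a subgroup. Put $\Sigma=\sum_{h\in H}h$. Summing over $H$ gives $\Sigma=\bar\varepsilon\Sigma\bar\varepsilon=|H|\bar\varepsilon$ in $\FF H$. Hence $|H|\neq0$ in $\FF$ and $\bar\varepsilon=|H|^{-1}\Sigma$.

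If $g\in H$, it follows that $c_g\notin\mm$. If $g\notin H$, then $1\notin HgH$, so the coefficient of $1$ in $\varepsilon-\varepsilon g\varepsilon$ is not in $\mm$. By \eqref{eq:corner}, the localization $(I_g)_\mm$ is then zero. In both cases the ideals $(c_g^2)\subseteq(c_g)\subseteq I_g$ have the same localization at $\mm$. Since $\mm$ is arbitrary, they are equal. Writing $c_g=bc_g^2$, we see that $I_g$ is generated by the idempotent $bc_g$. Hence $I_g$ is $0$ or $R$.

Consequently $H=H_x$ for every $\mm$, and $\phi_x(\A)=RH$. The summation above can now be carried out in $RH$, where it gives $\Sigma=|H|\varepsilon$ and $|H|\in R^\times$. Finally, $\FF H$ is semisimple by Maschke's theorem, so the surjection $\A\to\FF H$ kills $\Z$. As $\A/\Z$ is commutative, $H$ is abelian.
\end{proof}

\begin{lemma}\label{lem:orbit}
The class $O$ of $x$ has $|H_x|$ elements, and $H_x$ is split.
\end{lemma}
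\begin{proof}
Put $H=H_x$. We know that $|O|\leq|\wh H|\leq|H|$, so it suffices to prove $|H|\leq|O|$. Let $v=|H|e_{xx}^1$, so that $\phi_x(v)=1$.

Suppose $v(y,y)\neq0$. Then $\eta=\phi_y(e_{xx})$ is a nonzero idempotent of the commutative algebra $RH_y$, and $\phi_y(f)\eta=\eta\phi_y(f)\eta=f(x,x)\eta$ for all $f$. Thus $R\eta=RH_y\,\eta$ is a nonzero cyclic projective $R$-module. Its annihilator is generated by an idempotent, so it is free on $\eta$. The rule $b\eta=\lambda(b)\eta$ therefore defines an algebra homomorphism $\lambda\colon RH_y\to R$ with $\lambda(\phi_y(f))=f(x,x)$. This says that $x=\lambda y$, so $y\in O$.

We have shown that $v-vd_O\in\Z$. The surjection $\A\to\FF H$ of the previous proof kills $\Z$ and sends $v$ to $1$, so it sends $d_O$ to $1$. Hence $\FF H$ is spanned by the images of the $e_{yy}$ with $y\in O$, and $|H|\leq|O|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
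Part (i) follows from the lemmas. For $x\in O$, the diagonal of $f$ on $O$ is therefore the Fourier transform of $\phi_x(f)$. In particular $\ker\phi_x=\J_O$, $\phi_x(d_O)=1$, and $\phi_x(d_{O'})=0$ for every other class $O'$.

(ii) Let $Q$ be a finite union of classes. Then $\J_Q$ is an intersection of kernels of graded homomorphisms, so $\J_Q$ and $\N_Q$ are graded ideals. These $\N_Q$ form a base of neighbourhoods of $0$ which is preserved by the projections. This proves (ii), and shows that each $\A^g$ is closed.

(iii) Let $v_O$ be the component of degree $1$ of $d_O$. Since $\phi_x(v_O)=\phi_x(d_O)$ for all $x$, we have $v_O\in d_O+\Z$. For $v'=3v^2-2v^3$ one has
\[
v'-v=(v^2-v)(1-2v),\qquad v'^2-v'=(v^2-v)^2(4v^2-4v-3).
\]
So the iterates of $v_O$ under $v\mapsto v'$ converge to an idempotent $f_O\in\A^1\cap(d_O+\Z)$. If $Q$ is a finite union of classes other than $O$, then the idempotent $d_O$ lies in the closed graded ideal $\N_Q$, and so do $v_O$ and $f_O$. Hence the sums
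\[
w=\sum_Of_O,\qquad s=\sum_Of_Od_O
\]
converge. Both lie in $1+\Z$, and $w\in\A^1$.

The element $c=f_Od_Of_O+1-f_O$ lies in $1+\Z$, and $f_Oc=f_Od_Of_O=sd_Of_O$. Thus $s^{-1}f_O=d_Of_Oc^{-1}\in d_O\A$ for every $O$. It follows that $d_Os^{-1}w=s^{-1}f_O$, that is,
\[
sd_Os^{-1}=f_Ow^{-1}\in\A^1 .
\]
Conjugation does not change diagonal entries, so the grading with components $s^{-1}\A^gs$ has the same classes. It is therefore normalized.

(iv) We may assume that the grading is normalized. The algebra $\D_O=d_O\A d_O$ is graded, and so is its ideal $\D_O\cap\Z=\D_O\cap\J_O$. Let $z$ be a homogeneous element of this ideal, and let $x$ be minimal in the finite set $O$. Then $ze_{xx}=0$, and hence $ze_{xx}^1=0$. Now $e_{xx}^1\in\D_O$ and $\phi_x(e_{xx}^1)=|H_O|^{-1}$, so all the diagonal entries of $e_{xx}^1$ on $O$ are units. Thus $e_{xx}^1$ is invertible in $\D_O$, and $z=0$. This shows that $O$ is an antichain.

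Each block $d_O\A d_{O'}$ is graded and finitely generated over $R$, so it involves finitely many degrees. Every degree in the support occurs in some block. If the support were infinite, we could choose nonzero homogeneous elements $f_1,f_2,\dots$ of distinct degrees $g_i$ in distinct blocks. For $f=\sum_if_i$, the $i$-th of these blocks of $f^{g_i}$ would be $f_i$. Then $f$ would have infinitely many nonzero components, which is impossible.
\end{proof}

When all classes are singletons, each $Re_{xy}$ is a graded submodule for a normalized grading, and it is indecomposable. So we obtain the following for all locally finite posets (compare \cite{MS,SY} and \cite[Section 6]{HS}).

\begin{corollary}
Suppose that $P$ is a chain, or that $G$ has no nontrivial split subgroup, as happens when $G$ is torsion-free or $R=\ZZ$. Then every $G$-grading on $I(P,R)$ is conjugate to a good grading.\qed
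\end{corollary}

\section{Frames and the graded Peirce decomposition}\label{sec:frames}

This section describes a normalized grading block by block. For split subgroups $H,K$ of $G$ and a double coset $C\in H\backslash G/K$, fix a representative $g_C$ depending only on $H$, $K$ and $C$. The group
\[
S_C=\{(h,k)\in H\times K\mid hgk=g\}\qquad(g\in C)
\]
does not depend on $g$, since $H$ and $K$ are abelian. Let $S_C^\perp\leq\wh H\times\wh K$ be its annihilator.

\begin{definition}\label{def:frame}
A \emph{frame} $\fr$ on $P$ consists of
\begin{enumerate}[label=(F\arabic*)]
\item a partition of $P$ into finite antichains, called \emph{vertices}, together with a split subgroup $H_O\leq G$ and a simply transitive action of $\wh H_O$ on $O$ for each vertex $O$;
\item a partition of $\Delta_1$ into sets called \emph{edges}, where each edge $E$ lies in a product $O\times O'$ of vertices, carries a double coset $C_E\in H_O\backslash G/H_{O'}$, and is an orbit of $S_{C_E}^\perp$.
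\end{enumerate}
These are subject to two conditions:
\begin{enumerate}[label=(F\arabic*),start=3]
\item if $(x,y)\in E$, $(y,z)\in E'$ and $(x,z)\in E''$, then $C_{E''}\subseteq C_EC_{E'}$;
\item the union of all the $H_O$ and $C_E$ is finite.
\end{enumerate}
\end{definition}

Let $\fr$ be a frame and $a\in C^1(\Delta)$. For a vertex $O$, grade $\D_O=d_O\A d_O=R^O$ by letting $\D_O^h$, for $h\in H_O$, consist of the functions $u$ with $u(\lambda x)=\lambda(h)u(x)$. A base point identifies $O$ with $\wh H_O$ and $\D_O$ with $RH_O$, through $h=\sum_\chi\chi(h)e_{\chi\chi}$. For an edge $E\subseteq O\times O'$ with $C=C_E$, put
\[
\M_E=\bigoplus_{(x,y)\in E}Re_{xy},\qquad m_E=\sum_{(x,y)\in E}a(x,y)e_{xy},\qquad \M_E^{hg_Ck}=\D_O^h\,m_E\,\D_{O'}^k .
\]
The elements of $C$ correspond to the cosets of $S_C$, that is, to the characters of $S_C^\perp$. These form a basis of the functions on $S_C^\perp$. Hence $\M_E$ becomes a graded $(\D_O,\D_{O'})$-bimodule, with a free component of rank one for each element of $C$.

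As a module, $\A$ is the direct product of the $\D_O$ and the $\M_E$. Let $\A^g$ be the product of their components of degree $g$. By (F4) we have $\A=\bigoplus_g\A^g$, and we denote this decomposition by $\A(\fr,a)$. It need not be an algebra grading.

For finite posets, the next result is contained in \cite[Theorem 7.5 and Remark 9.8]{HS}.

\begin{proposition}\label{prop:frame}
The normalized gradings of $\A$ are exactly the decompositions $\A(\fr,a)$ which are algebra gradings. Such a grading determines $\fr$, and determines $a$ up to a factor which is constant on each edge.
\end{proposition}
\begin{proof}
Take a normalized grading. By Theorem~\ref{thm:normal} and Definition~\ref{def:classes}, its classes satisfy (F1) and each $\D_O$ is graded as above. Let $O\neq O'$ be classes, choose base points, and let $\Lambda=H_O\times H_{O'}$ act on $\M=d_O\A d_{O'}$ by $(h,k)m=hmk$. A character $\xi$ of $\Lambda$ is a pair $(x,y)\in O\times O'$. The corresponding isotypic component $\be_\xi\M$, where $\be_\xi\in R\Lambda$ is the Fourier idempotent, is $Re_{xy}$ if $x<y$ and is zero otherwise.

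For a double coset $C$ and $\lambda\in\wh S_C$, let $V_{C,\lambda}$ be the $\lambda$-eigenspace of $S_C$ in $\M^{g_C}$. Since $(h,k)$ maps $\M^g$ bijectively onto $\M^{hgk}$, we have $\M=\bigoplus_{C,\lambda}R\Lambda\,V_{C,\lambda}$, and so
\[
\be_\xi\M=\bigoplus_{C,\lambda}\be_\xi V_{C,\lambda}.
\]
If $\xi$ does not extend $\lambda$, then $\be_\xi V_{C,\lambda}=0$. If it does, then $\be_\xi$ is injective on $V_{C,\lambda}$, because the component of degree $g_C$ of $\be_\xi v$ is $[\Lambda:S_C]^{-1}v$.

As $R$ is indecomposable, for each $\xi=(x,y)$ with $x<y$ exactly one summand above is nonzero, and it equals $Re_{xy}$. Therefore the sets $E=\{\xi\mid\xi|_{S_C}=\lambda\}$, for $V_{C,\lambda}\neq0$, partition $\Delta_1\cap(O\times O')$. Each is an orbit of $S_C^\perp$. Moreover $V_{C,\lambda}$ is free on an element $m_E$ which is supported on $E$ and has unit entries there. Put $C_E=C$. This gives (F2) and the function $a$, and $\M_E=R\Lambda\,m_E$ has the required grading.

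In the situation of (F3), the product $\M_E\M_{E'}$ has a nonzero projection on $\M_{E''}$. So $C_EC_{E'}$ meets $C_{E''}$, and contains it because it is a union of double cosets. Condition (F4) is Theorem~\ref{thm:normal}(iv).

Conversely, if $\A(\fr,a)$ is an algebra grading, its classes, groups and actions are visibly those of $\fr$. So it is normalized, and the nonzero spaces $V_{C,\lambda}$ are the $Rm_E$. The uniqueness follows.
\end{proof}

\section{Graded structure of the products of bimodules}\label{sec:faces}

The aim of this section is to find all $a$ for which $\A(\fr,a)$ is an algebra grading. Fix a frame $\fr$. For edges $E,E',E''$, the set
\[
T=\{(x,y,z)\mid(x,y)\in E,\ (y,z)\in E',\ (x,z)\in E''\}
\]
is called a \emph{face} if it is nonempty. The faces partition $\Delta_2$. Let
\[
\beta_T\colon\M_E\times\M_{E'}\longrightarrow\M_{E''}
\]
be multiplication followed by projection. We call $\beta_T$ \emph{graded} if it maps $\M_E^g\times\M_{E'}^{g'}$ into $\M_{E''}^{gg'}$ for all $g,g'$. The $\M_E$ are graded bimodules, multiplication is continuous, and the $\A^g$ are closed. Hence
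\begin{equation}\label{eq:local}
\A(\fr,a)\text{ is an algebra grading}\iff\text{every }\beta_T\text{ is graded}.
\end{equation}

Some definitions are needed to state the solution. In each face $T\subseteq O\times O'\times O''$ choose a base triple, and use its points to identify the three vertices with character groups. For $g=hg_{C_E}k\in C_E$, define $\theta_g(\chi,\rho)=\chi(h)\rho(k)$ on $E$. Then $\M_E^g$ is spanned by the element with entries $a\theta_g$. Define $\theta'_g$ on $E'$ and $\theta''_g$ on $E''$ in the same way.

A \emph{marking} of $T$ is a pair $(\gamma,\gamma')\in C_E\times C_{E'}$ with $\gamma\gamma'\in C_{E''}$. Markings exist by (F3). Given a marking, put
\begin{gather*}
H=\gamma^{-1}H_O\gamma,\qquad K=H_{O'},\qquad L=\gamma'H_{O''}\gamma'^{-1},\\
\theta(\chi,\rho,\tau)=\theta_\gamma(\chi,\rho)\,\theta'_{\gamma'}(\rho,\tau)\,\theta''_{\gamma\gamma'}(\chi,\tau)^{-1},\\
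U_1=H\cap K,\qquad U_2=K\cap L,\qquad U_3=H\cap L,\qquad U=U_1U_2U_3.
\end{gather*}
Any two of the $U_i$ lie in a common abelian group, so $U$ is a split subgroup of $G$. Through the conjugations we identify $H_O$ with $H$ and $H_{O''}$ with $L$, so that $O=\wh H$, $O'=\wh K$ and $O''=\wh L$. Computing the stabilizers at $\gamma$, $\gamma'$ and $\gamma\gamma'$, we find that $E$, $E'$ and $E''$ consist of the pairs of characters which agree on $U_1$, $U_2$ and $U_3$, respectively.

A \emph{twisted group algebra} of a group $\Gamma$ is a $\Gamma$-graded $R$-algebra $\D$ in which each $\D^g$ is free of rank one on an invertible element. We write $\ct\colon\D\to\D^1=R$ for the projection.

\begin{definition}\label{def:lagrangian}
A \emph{Lagrangian system} for $(H,K,L)$ consists of the following.
\begin{enumerate}[label=(L\arabic*)]
\item Subgroups $H\cap U\leq H_0\leq H$, $K\cap U\leq K_0\leq K$ and $L\cap U\leq L_0\leq L$ such that $H_0K_0=K_0L_0=H_0L_0$ is a subgroup $\Gamma$ of $G$.
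\item A twisted group algebra $\D$ of $\Gamma$ such that each $g\in\Gamma\setminus U$ commutes with some $g'\in\Gamma$ for which $\D^g$ and $\D^{g'}$ do not commute.
\item Homomorphisms $g\mapsto\tilde g\in\D^g$ from each of $H_0,K_0,L_0$ to $\D^\times$, called \emph{lifts}. On each $U_i$, the two lifts defined there agree and take central values.
\end{enumerate}
For $\chi\in\wh H$ put $\be_\chi=|H_0|^{-1}\sum_{h\in H_0}\chi(h)^{-1}\tilde h$. Define $\be_\rho$ and $\be_\tau$ likewise for $\rho\in\wh K$ and $\tau\in\wh L$, and let
\[
\Phi(\chi,\rho,\tau)=\ct(\be_\chi\be_\rho\be_\tau).
\]
We shall see that $\Phi$ takes unit values on $T$. We denote by $\Omega_T$ the set of the functions
\[
\omega=\theta^{-1}\,\Phi/\Phi(1,1,1)\colon T\longrightarrow R^\times
\]
obtained from all markings of $T$ and all Lagrangian systems for them.
\end{definition}

The set $\Omega_T$ does not involve $a$, and its members take the value $1$ at the base triple.

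\begin{theorem}\label{thm:face}
Let $T\subseteq O\times O'\times O''$ be a face, and let $n$ be the least common multiple of $|O|$, $|O'|$ and $|O''|$.
\begin{enumerate}
\item The set $\Omega_T$ is finite. Each $\omega\in\Omega_T$ satisfies $\omega^{2n^2}=1$ and is the restriction of a coboundary to $T$.
\item For $a\in C^1(\Delta)$, the map $\beta_T$ is graded if, and only if, $\delta a|_T=s\omega$ for some $s\in R^\times$ and $\omega\in\Omega_T$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{subsec:proof}, after a study of the function $\Phi$.

\subsection{Lagrangian systems}\label{subsec:lagrangian}

Fix a marking. For $\psi\in\wh U$, let $X_\psi$, $Y_\psi$ and $Z_\psi$ be the sets of characters of $H$, $K$ and $L$ which agree with $\psi$ on $H\cap U$, $K\cap U$ and $L\cap U$, respectively. Their sizes do not depend on $\psi$, and are units in $R$.

\begin{lemma}\label{lem:boxes}
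Homomorphisms from $U_1,U_2,U_3$ to an abelian group which agree on $H\cap K\cap L$ have a unique common extension to $U$. Moreover,
\begin{gather*}
E=\coprod_\psi X_\psi\times Y_\psi,\qquad E'=\coprod_\psi Y_\psi\times Z_\psi,\qquad E''=\coprod_\psi X_\psi\times Z_\psi,\\
T=\coprod_\psi X_\psi\times Y_\psi\times Z_\psi.
\end{gather*}
In particular, each projection of $T$ to $E$, $E'$ or $E''$ is onto and has fibres of constant size.
\end{lemma}
\begin{proof}
If $u_1u_2u_3=1$ with $u_i\in U_i$, then $u_2\in H$, $u_3\in K$ and $u_1\in L$. So all three lie in $H\cap K\cap L$, and the first claim follows. Similarly $H\cap U=U_1U_3$, $K\cap U=U_1U_2$ and $L\cap U=U_2U_3$. For $(\chi,\rho)\in E$, the characters $\chi|_{U_1}$, $\rho|_{U_2}$ and $\chi|_{U_3}$ extend to the unique $\psi$ with $(\chi,\rho)\in X_\psi\times Y_\psi$. The same argument applies to $E'$ and $E''$. For a triple in $T$, the three resulting characters agree on every $U_i$, so they coincide. The reverse inclusions are clear.
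\end{proof}

In a Lagrangian system, $\be_\chi\be_\rho=0$ unless $(\chi,\rho)\in E$, because $\tilde u$ acts on this product both by $\chi(u)$ and by $\rho(u)$ for $u\in U_1$. For $(\chi,\rho)\in E$, expanding the product gives
\begin{equation}\label{eq:pair}
\ct(\be_\chi\be_\rho)=\frac{|U_1|}{|H_0||K_0|}=\frac1{|\Gamma|}.
\end{equation}
The same statements hold for $E'$ and $E''$.

Over $\CC$, the function $\Phi$ is a triple product of rank-one projections, as considered by Bargmann \cite{Bargmann}. Formula \eqref{eq:pair} is the familiar construction of mutually unbiased bases from abelian subgroups (see \cite{ACW}). For abelian $\Gamma$, the phase of $\Phi$ is a finite analogue of the Maslov index \cite{LV}, which explains our terminology. In general we use a theorem of Kegel \cite{Kegel}: \emph{a finite group which equals $AB=BC=AC$ for three nilpotent subgroups $A,B,C$ is nilpotent.} The arithmetic step at the end of the next proof is a standard one for generalized bent functions \cite{KSW}.

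\begin{proposition}\label{prop:values}
In a Lagrangian system, $\Gamma$ is nilpotent. Put $N=|\Gamma|$ if $|\Gamma|$ is odd, and $N=2|\Gamma|$ otherwise. Then $\Phi$ takes unit values on $T$, the quotient of any two of these values lies in $\pm\mu_N(R)$, and $\Phi|_T$ is the restriction of a coboundary.
\end{proposition}
\begin{proof}
The first claim is Kegel's theorem. Since $\Phi$ depends only on the restrictions of the characters, we may assume $H=H_0$, $K=K_0$ and $L=L_0$. Note that $N\in R^\times$, as $|\Gamma|$ divides $|H||K|$.

\emph{Reduction to $\CC$.} Let $\tilde\Gamma\leq\D^\times$ be generated by the lifts. It is a central extension of $\Gamma$ by a group of scalars. The algebra $\D$ is a free left module over each of the three lifted group algebras. So left multiplication by a lift is a permutation matrix in a suitable basis. Its determinant is $\pm1$, and is $1$ if $|\Gamma|$ is odd. A scalar $c$ has determinant $c^{|\Gamma|}$, so the scalars in $\tilde\Gamma$ lie in $\mu_N(R)$.

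Let $d=|\mu_N(R)|$ and $\zeta=e^{2\pi i/d}$. By Lemma~\ref{lem:roots} there is a ring homomorphism $\iota\colon\ZZ[\zeta,1/N]\to R$ mapping $\langle\zeta\rangle$ isomorphically onto $\mu_N(R)$. Through it, the finite group $\tilde\Gamma$ defines a Lagrangian system over $\CC$. The complex characters of $H,K,L$ correspond to the $R$-valued ones, and $\iota$ carries the complex function $\Phi$ to the given one. We now work over $\CC$, where $\D$ is a $C^*$-algebra in which $\tilde\Gamma$ is unitary.

\emph{Absolute values.} We have $|U|=|H\cap U||K\cap U|/|U_1|$, and so $[\Gamma:U]=|X_\psi||Y_\psi|$. The other two factorizations of $\Gamma$ give similar formulas. Hence $X_\psi,Y_\psi,Z_\psi$ have a common size $\nu$, and $[\Gamma:U]=\nu^2$.

By Lemma~\ref{lem:boxes} the lifts define a central copy of $\CC U$ in $\D$. It is the whole centre. Indeed, the component of degree $g$ of a central element commutes with $\D^{g'}$ whenever $gg'=g'g$, so it vanishes for $g\notin U$ by (L2). Let $\be_\psi$ be the primitive idempotents of $\CC U$. Then $\D\be_\psi\cong M_\nu(\CC)$, and on this factor $\ct=(\nu|U|)^{-1}\tr$.

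Let $(\chi,\rho,\tau)\in X_\psi\times Y_\psi\times Z_\psi$. A product of two of $\be_\chi,\be_\rho,\be_\tau$ lies in $\D\be_\psi$, since $U$ acts on it through $\psi$. By \eqref{eq:pair}, the $\nu$ orthogonal projections $\be_\chi\be_\psi$, $\chi\in X_\psi$, are therefore nonzero, and so they have rank one. The same holds for $Y_\psi$ and $Z_\psi$. Choosing unit vectors in their images, we get
\begin{equation}\label{eq:bargmann}
\Phi(\chi,\rho,\tau)=(\nu|U|)^{-1}\langle v_\chi,v_\rho\rangle\langle v_\rho,v_\tau\rangle\langle v_\tau,v_\chi\rangle .
\end{equation}
By \eqref{eq:pair}, each of these inner products has squared modulus $1/\nu$. Thus
\begin{equation}\label{eq:modulus}
\Phi\overline\Phi=\nu^{-5}|U|^{-2}\quad\text{on }T,
\end{equation}
and the values of $\Phi$ on $T$ are units of $\ZZ[\zeta,1/N]$.

Fix $\chi_0\in X_\psi$ and $\tau_0\in Z_\psi$, and put
\[
a(\chi,\rho)=\Phi(\chi,\rho,\tau_0),\qquad a(\rho,\tau)=\Phi(\chi_0,\rho,\tau)/\Phi(\chi_0,\rho,\tau_0).
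\]
By \eqref{eq:bargmann}, the unit $a(\chi,\rho)a(\rho,\tau)/\Phi(\chi,\rho,\tau)$ does not depend on $\rho\in Y_\psi$. Call it $a(\chi,\tau)$. Different $\psi$ involve disjoint sets of pairs, so $\Phi=\delta a$ on $T$, where the values of $a$ are units of $\ZZ[\zeta,1/N]$.

\emph{Phases.} The group $\tilde\Gamma$ is nilpotent, so it is the direct product of its Sylow subgroups. Its Sylow $p$-subgroup defines a Lagrangian system for the Sylow $p$-subgroups of $H,K,L$; for (L2), replace $g'$ by its $p$-part. Let $\Phi_p$ be the function of this system. The idempotents factor over the primes, factors for different primes commute, and $\ct$ is multiplicative on products of such factors. Hence $\Phi=\prod_p\Phi_p$.

The values of $\Phi_p$ lie in $\ZZ[\xi,1/p]$, with $\xi$ a root of unity of $p$-power order. By \eqref{eq:modulus} for $\Phi_p$, the quotient $q$ of two of its values on $T$ is a unit of this ring, and $q\bar q=1$. There is only one prime of $\QQ(\xi)$ over $p$, and complex conjugation fixes it. So $q$ has valuation zero at that prime too, and is an algebraic integer. All its conjugates have modulus one, because the Galois group is abelian. By Kronecker's theorem, $q$ is a root of unity.

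Thus the quotient of two values of $\Phi$ on $T$ is a root of unity in $\QQ(\zeta)$, so it has the form $\pm\zeta^j$. Applying $\iota$ gives all the assertions over $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:face}}\label{subsec:proof}

Part (i) follows from Proposition~\ref{prop:values}. Indeed, $\theta$ is a coboundary on $T$ with values in $\mu_n(R)$, constants are coboundaries, $|\Gamma|$ divides $n^2$, and the groups $\pm\mu_N(R)$ are finite.

For (ii), consider a marking $(\gamma,\gamma')$. Write $\M,\M',\M''$ for the three bimodules, and $m,m',m''$ for their elements with entries $a\theta_\gamma$, $a\theta'_{\gamma'}$, $a\theta''_{\gamma\gamma'}$. Replace each degree $g$ by $\gamma^{-1}g$ in $\M$, by $g\gamma'^{-1}$ in $\M'$, and by $\gamma^{-1}g\gamma'^{-1}$ in $\M''$. This does not affect whether $\beta=\beta_T$ is graded. The nonzero components become
\[
\M^{hk}=R\,hmk,\qquad \M'^{\,kl}=R\,km'l,\qquad \M''^{\,hl}=R\,hm''l,
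\]
for $h\in H$, $k\in K$ and $l\in L$. Let $\doteq$ denote equality of functions on $T$ up to a constant unit factor. We must show that $\beta$ is graded if, and only if, for some marking and some Lagrangian system,
\begin{equation}\label{eq:goal}
\frac{m(\chi,\rho)\,m'(\rho,\tau)}{m''(\chi,\tau)}\doteq\Phi(\chi,\rho,\tau).
\end{equation}

\emph{Sufficiency.} Assume \eqref{eq:goal}. Since $\beta$ is a $K$-balanced bimodule map, it is enough to show that $\beta(m,km')\in\M''^{\,k}$ for $k\in K$. Up to a constant, the entry of this element at $(\chi,\tau)\in E''$ is
\[
m''(\chi,\tau)\sum_{\rho\in\wh K}\rho(k)\,\ct(\be_\chi\be_\rho\be_\tau),
\]
the terms with $(\chi,\rho,\tau)\notin T$ being zero. Now $\sum_\rho\rho(k)\be_\rho$ is $[K:K_0]\tilde k$ if $k\in K_0$, and is zero otherwise. In the first case write $k=hl$ with $h\in H_0$ and $l\in L_0$. Then $\tilde k=c\tilde h\tilde l$ for a scalar $c$, and \eqref{eq:pair} gives $\ct(\be_\chi\tilde k\be_\tau)=c\chi(h)\tau(l)/|\Gamma|$. Hence $\beta(m,km')\in R\,hm''l=\M''^{\,k}$.

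\emph{Necessity.} Assume that $\beta$ is graded. Since $\beta\neq0$, we can choose the marking so that $\beta(m,m')\neq0$. We extend the three gradings to a product of full matrix algebras. We then cut out a twisted group algebra by a homogeneous idempotent, as in the theory of graded matrix algebras over a field \cite{BZ,EK}.

\emph{Step 1: a graded matrix algebra.} Let $\B$ be the product, over $\psi\in\wh U$, of the algebras of square matrices indexed by $X_\psi\sqcup Y_\psi\sqcup Z_\psi$. Write $\B_{ij}$, $1\leq i,j\leq3$, for its blocks. By Lemma~\ref{lem:boxes} we have $\M=\B_{12}$, $\M'=\B_{23}$ and $\M''=\B_{13}$, and $\beta$ is the product of $\B$. The groups $H,K,L$ act through diagonal matrices in $\B_{11},\B_{22},\B_{33}$, which we denote by the same letters.

Consider the pairs $(F',F'')\in\End_R\M'\times\End_R\M''$ such that
\begin{equation}\label{eq:nucleus}
F''(bb')=bF'(b')\qquad(b\in\M,\ b'\in\M').
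\end{equation}
Since $\M''=\M\M'$, such an $F''$ is left $\B_{11}$-linear. It is therefore right multiplication by a unique element of $\B_{33}$, and by \eqref{eq:nucleus} so is $F'$, with the same element. Thus the pairs correspond to the elements of $\B_{33}$.

Every endomorphism of $\M'$ or $\M''$ is uniquely a finite sum of maps $F_g$ which send each degree $c$ to $cg$. Comparing degrees in \eqref{eq:nucleus}, for homogeneous $b$ and $b'$, shows that each pair $(F'_g,F''_g)$ again satisfies it. Hence $\B_{33}$ is a $G$-graded algebra, $\M'$ and $\M''$ are graded right modules over it, and $l\in L$ has degree $l$.

Now $V=\M''\oplus\M'\oplus\B_{33}$ is a graded right $\B_{33}$-module with finite support. So $\B=\End_{\B_{33}}V$ is graded by
\[
\B^g=\{b\mid bV^c\subseteq V^{gc}\text{ for all }c\}.
\]
The blocks $\B_{ij}$ are graded, the gradings of $\M,\M',\M''$ are the given ones, and each element of $H$, $K$ or $L$ has its own degree.

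Let $\tr$ be the sum of the matrix traces on $\B$. The trace of $b$ as an $R$-linear map on $V$ is $|Z_\psi|\tr b$. The $V^c$ are finitely generated projective, and an element of degree $g\neq1$ moves each of them into a different component. Hence $\tr$ vanishes on $\B^g$ for $g\neq1$.

\emph{Step 2: an idempotent.} Since $m$ has a unit entry, there is $b\in\B_{21}$ with $\tr(mb)=1$. By Step 1 we may take $b$ of degree $1$. Then $mbm\in\M^1$, say $mbm=\kappa m$, and $(mb)^2=\kappa\,mb$. If $\kappa$ were in a maximal ideal, $mb$ would reduce to a nilpotent matrix of trace $1$. So $\kappa$ is a unit. The element $m^*=\kappa^{-2}bmb\in\B_{21}^1$ satisfies
\[
mm^*m=m,\qquad m^*mm^*=m^*,\qquad \tr(m^*m)\in R^\times.
\]
Choose $m'^*\in\B_{32}^1$ in the same way.

An idempotent of degree $1$ acts on $Rm$ or $Rm'$ as $0$ or $1$. Since $mm'\neq0$, it follows that $(m^*m)m'=m'$ and $m(m'm'^*)=m$. Therefore
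\[
\varepsilon:=m^*m=m^*mm'm'^*=m'm'^*.
\]
Write $mm'=cm''$. Then $m'=c\,m^*m''$, and $m'$ has a unit entry, so $c$ is a unit.

The algebra $\B_{22}^1$ acts faithfully on $\M'$ and preserves its components, which have rank one. So it is commutative. Also $\varepsilon\B_{22}^1=m^*(m\B_{22}^1)=R\varepsilon\cong R$, so $\varepsilon$ is a primitive idempotent of this algebra. For $k\in K$, the primitive idempotent $k\varepsilon k^{-1}$ is thus equal or orthogonal to $\varepsilon$. That is, either $k$ commutes with $\varepsilon$, or $\varepsilon k\varepsilon=0$. The same argument applies to $H$ and $mm^*$, and to $L$ and $m'^*m'$.

Let $H_0,K_0,L_0$ be the centralizers of $mm^*,\varepsilon,m'^*m'$ in $H,K,L$, and put
\[
\D=\varepsilon\B\varepsilon,\qquad \tilde h=m^*hm,\qquad\tilde k=\varepsilon k\varepsilon,\qquad\tilde l=m'lm'^*.
\]
These three maps preserve degrees. They are homomorphisms into $\D^\times$ on $H_0,K_0,L_0$, and they vanish outside those subgroups.

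\emph{Step 3: the Lagrangian system.} For $d\in\D$ we have $d=m^*(md)\varepsilon=\varepsilon(dm')m'^*=m^*(mdm')m'^*$. Hence
\[
\D^g=m^*\M^g\varepsilon=\varepsilon\M'^{\,g}m'^*=m^*\M''^{\,g}m'^*.
\]
Now $m^*(hmk)\varepsilon=\tilde h\tilde k$. So $\D^g$ is free on an invertible element if $g\in H_0K_0$, and is zero otherwise. The finite support $\Gamma=H_0K_0$ is then closed under products, so it is a subgroup, and $\D$ is a twisted group algebra of it. The other two descriptions of $\D^g$, together with $mm'=cm''$, give $\Gamma=K_0L_0=H_0L_0$.

For $u\in U$, let $z_u=(\psi(u))_\psi$. These elements span the centre of $\B$. An element $u$ of $H\cap U$, $K\cap U$ or $L\cap U$ acts in its block as $z_u$. So it lies in $H_0$, $K_0$ or $L_0$, and its lift is $z_u\varepsilon$. This proves (L1) and (L3), and shows that $z_u\varepsilon\in\D^u$ for all $u\in U$.

The algebra $\D$ is a product over $\psi$ of endomorphism algebras of finitely generated projective $R$-modules. The centre of each factor consists of scalars. So the centre of $\D$ is spanned by the $z_u\varepsilon$, and is supported in $U$. Suppose that $\D^g$ commutes with $\D^{g'}$ for every $g'$ in the centralizer of $g$ in $\Gamma$. Then the sum of the conjugates of a generator of $\D^g$, over a transversal of that centralizer, is central and has a nonzero component of degree $g$. Hence $g\in U$, which proves (L2).

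\emph{Step 4: the formula.} Let $f_\chi\in\B_{11}$, $f_\rho\in\B_{22}$ and $f_\tau\in\B_{33}$ be the images of the Fourier idempotents of $RH$, $RK$ and $RL$. They are the projections on the coordinates labelled $\chi$, $\rho$ and $\tau$. By Step 2,
\[
\be_\chi=[H:H_0]\,m^*f_\chi m,\qquad \be_\rho=[K:K_0]\,\varepsilon f_\rho\varepsilon,\qquad \be_\tau=[L:L_0]\,m'f_\tau m'^*.
\]
On $\D$ we have $\tr=\tr(\varepsilon)\,\ct$, and $\tr(\varepsilon)$ is a unit. Put $w=m'^*m^*\in\B_{31}$. Then, on $T$,
\begin{align*}
\ct(\be_\chi\be_\rho\be_\tau)&\doteq\tr(f_\chi mf_\rho m'f_\tau w)=m(\chi,\rho)\,m'(\rho,\tau)\,w(\tau,\chi),\\
\ct(\be_\chi\be_\tau)&\doteq\tr(f_\chi mm'f_\tau w)\doteq m''(\chi,\tau)\,w(\tau,\chi).
\end{align*}
By \eqref{eq:pair}, the second line is a constant unit. Dividing gives \eqref{eq:goal}.\qed

\section{Graded isomorphisms}\label{sec:isos}

We now decide when two gradings $\A(\fr,a)$ are isomorphic. The vertices, edges and faces of $\fr$ are the cells of a $2$-dimensional complex, which is a quotient of $\Delta$. Its cochain groups are the subgroup $C^1(\fr)\leq C^1(\Delta)$ of functions constant on edges and the subgroup $C^2(\fr)\leq C^2(\Delta)$ of functions constant on faces. Put $B^2(\fr)=\delta C^1(\fr)$ and $H^2(\fr)=C^2(\fr)/B^2(\fr)$. The quotient map induces
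\[
\pi^*\colon H^2(\fr)\longrightarrow H^2(\Delta).
\]
The group $\Aut P$ acts on cochains and on frames by transport of structure, the subgroups and double cosets being carried along unchanged. The next result extends \cite[Theorem 8.2]{HS}.

\begin{proposition}\label{prop:iso}
Two algebra gradings $\A(\fr,a)$ and $\A(\fr',a')$ are isomorphic if, and only if, some $\sigma\in\Aut P$ carries $\fr$ to $\fr'$ and the coset $\delta a\,B^2(\fr)$ to $\delta a'B^2(\fr')$.
\end{proposition}
\begin{proof}
Let $\sigma\in\Aut P$ and $u\in C^1(\Delta)$ with $\delta u=1$, and put $u(x,x)=1$. The rule
\begin{equation}\label{eq:monomial}
\Psi(f)(\sigma x,\sigma y)=u(x,y)f(x,y)
\end{equation}
defines an automorphism, which carries $\A(\fr,a)$ to $\A(\sigma\fr,\sigma(ua))$. By Proposition~\ref{prop:frame}, the latter equals $\A(\fr',a')$ exactly when $\sigma\fr=\fr'$ and $a'\in\sigma(ua)C^1(\fr')$. For given $\sigma$, such a $u$ exists exactly when the stated condition holds. It remains to replace an arbitrary graded isomorphism $\Psi$ by one of the form \eqref{eq:monomial}.

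The nonzero idempotent $\Psi(e_{xx})$ is not in $\Z$, so it has a diagonal entry $1$, say at $\sigma x$. Applying $\Psi$ to $e_{xx}fe_{xx}=f(x,x)e_{xx}$ gives $\Psi(f)(\sigma x,\sigma x)=f(x,x)$ for all $f$. This determines $\sigma x$, and the same argument for $\Psi^{-1}$ shows that $\sigma$ is a bijection. Since $\Psi$ is graded, $\sigma$ maps classes to classes.

The sum $s=\sum_Od_{\sigma O}\Psi(d_O)$ converges, since its terms occupy different rows. It lies in $1+\Z$, has degree $1$ in the second grading, and satisfies $s\Psi(d_O)=d_{\sigma O}s$. Composing $\Psi$ with conjugation by $s$, we may assume $\Psi(d_O)=d_{\sigma O}$. The classes are antichains, so $\Psi(e_{xx})$ is now diagonal and equals $e_{\sigma x,\sigma x}$. Then $\Psi$ maps $e_{xx}\A e_{yy}$ onto $e_{\sigma x,\sigma x}\A e_{\sigma y,\sigma y}$. Hence $\sigma\in\Aut P$, and $\Psi(e_{xy})=u(x,y)e_{\sigma x,\sigma y}$ with units $u(x,y)$ and $\delta u=1$. Applying $\Psi$ to $e_{xx}fe_{yy}=f(x,y)e_{xy}$ gives \eqref{eq:monomial}.
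\end{proof}

\section{The classification of the gradings}\label{sec:classification}

In this section the local solutions are assembled. For a frame $\fr$ put $\Omega(\fr)=\prod_T\Omega_T$, the product being over the faces. We regard each $\omega\in\Omega(\fr)$ as an element of $C^2(\Delta)$, with class $[\omega]\in H^2(\Delta)$. Let $n=n(\fr)$ be the least common multiple of the orders $|H_O|$. It exists by (F4), and it is a unit in $R$.

\begin{theorem}\label{thm:main}
Let $R$ be an indecomposable commutative ring, $P$ a locally finite poset, and $G$ a group.
\begin{enumerate}
\item The decomposition $\A(\fr,a)$ is an algebra grading if, and only if, $\delta a=s\omega$ with $s\in C^2(\fr)$ and $\omega\in\Omega(\fr)$. In that case $s$ and $\omega$ are unique, and $\omega^{2n^2}=1$.
\item Every $G$-grading of $I(P,R)$ is carried to one of these by an inner automorphism.
\item The assignment $\A(\fr,a)\mapsto(\fr,\omega,[s])$ induces a bijection from the isomorphism classes of $G$-gradings of $I(P,R)$ onto the orbits of $\Aut P$ on
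\[
\mathcal S=\bigl\{(\fr,\omega,[s])\ \big|\ \omega\in\Omega(\fr),\ [s]\in H^2(\fr),\ \pi^*[s]=[\omega]^{-1}\bigr\}.
\]
Here $\Aut P$ acts through its action on the pairs $(\fr,\,s\omega B^2(\fr))$.
\item For given $\fr$ and $\omega$, a class $[s]$ as in \textup{(iii)} exists if, and only if, $[\omega]$ lies in the image of $\pi^*$. These classes then form a coset of $\ker\pi^*$, a group whose exponent divides $n^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:local} and Theorem~\ref{thm:face}. The factorization is unique because $\omega$ is $1$ at the base triples. Part (ii) follows from Theorem~\ref{thm:normal} and Proposition~\ref{prop:frame}.

The equation $\pi^*[s]=[\omega]^{-1}$ says that $s\omega=\delta a$ for some $a$. By (i), the elements of $\mathcal S$ therefore correspond bijectively to the pairs $(\fr,\delta a\,B^2(\fr))$ which come from algebra gradings. So (iii) follows from (ii) and Proposition~\ref{prop:iso}.

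In (iv), only the exponent needs proof. Let $s\in C^2(\fr)$ and suppose $s=\delta b$ with $b\in C^1(\Delta)$. Edges and faces are cosets in products of two or three character groups, so their sizes divide $n^3$. Define $c\in C^1(\fr)$ by
\[
c(E)=\prod_{(x,y)\in E}b(x,y)^{n^3/|E|}.
\]
By the last assertion of Lemma~\ref{lem:boxes}, for every face $T$,
\[
\delta c(T)=\prod_{(x,y,z)\in T}\delta b(x,y,z)^{n^3/|T|}=s(T)^{n^3}.
\]
Thus $s^{n^3}\in B^2(\fr)$.
\end{proof}

The first consequence replaces the hypothesis of \cite[Corollary 9.12]{HS}, that $R$ is an algebraically closed field of characteristic zero, by a necessary and sufficient condition.

\begin{corollary}\label{cor:finite}
For given $R$ and $G$, the following are equivalent.
\begin{enumerate}
\item For every finite poset $P$ and every finite $S\subseteq G$, there are finitely many isomorphism classes of $G$-gradings on $I(P,R)$ with support in $S$.
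\item The group $R^\times/(R^\times)^p$ is finite for each prime $p$ such that $G$ has a split subgroup of order $p$.
\end{enumerate}
In particular, \textup{(i)} holds for every $G$ over algebraically closed, real closed, finite and local fields, and whenever $R^\times$ is finitely generated.
\end{corollary}
\begin{proof}
Assume (ii). There are finitely many frames on $P$ whose groups and double cosets lie in $S$, and each $\Omega(\fr)$ is finite. So it suffices to show that $\ker\pi^*$ is finite. By Theorem~\ref{thm:main}(iv), it is a quotient of $Y/Y^{n^3}$, where $Y=\{b\in C^1(\Delta)\mid\delta b\in C^2(\fr)\}$. The group $Y$ is defined by monomial relations among finitely many units, so it equals $\Hom(\Lambda,R^\times)$ for a finitely generated abelian group $\Lambda$. It is thus a finite product of groups $R^\times$ and $\mu_j(R)$. Condition (ii) applies to each prime dividing $n$, so $R^\times$ is finite modulo $n^3$-th powers. Modulo $n^3$-th powers, $\mu_j(R)$ is a quotient of $\mu_{j'}(R)$, where $j'$ is the part of $j$ composed of primes dividing $n$. This group is finite by Lemma~\ref{lem:roots}.

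Conversely, let $H\leq G$ be split of prime order $p$. Choose a finite poset $P$ with simply connected order complex on which $\wh H$ acts freely. For instance, take the face poset of the universal cover of a finite simplicial complex with fundamental group $\ZZ/p$. The formula
\[
\A^h=\{f\mid f(\lambda x,\lambda y)=\lambda(h)f(x,y)\text{ for all }\lambda\in\wh H\}\qquad(h\in H)
\]
defines a normalized grading. The vertices, edges and faces of its frame $\fr$ are the orbits of $\wh H$, and all its groups and double cosets equal $H$. The complex of $\fr$ is $\Delta/\wh H$, whose first homology group is $\ZZ/p$. By the universal coefficient theorem, $H^2(\fr)$ contains
\[
\operatorname{Ext}(\ZZ/p,R^\times)=R^\times/(R^\times)^p.
\]
By naturality this subgroup lies in $\ker\pi^*$, since $H_1(\Delta)=0$. As $\Aut P$ is finite, (i) and Theorem~\ref{thm:main} force it to be finite.
\end{proof}

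\begin{corollary}\label{cor:closed}
Let $P$ be a locally finite poset and $\FF$ an algebraically closed field of characteristic $p\geq0$.
\begin{enumerate}
\item Every $G$-grading of $I(P,\FF)$ is isomorphic to some $\A(\fr,a)$ in which all values of $a$ are roots of unity.
\item Suppose that $p=0$, or that $p$ is odd and $G$ has no element of order $p$. Then there is a bijection, preserving supports, between the isomorphism classes of $G$-gradings of $I(P,\FF)$ and those of $I(P,\CC)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix a frame, and let $W\leq\FF^\times$ be a divisible group of roots of unity containing $\mu_{2n^2}(\FF)$. Then $\FF^\times=W\times V$, where $V$ is divisible and has no $n$-torsion. Let $\delta a=s\omega$, and write $a=a_Wa_V$ accordingly. Since $\omega$ takes values in $W$, the function $\delta a_V$ is constant on faces. Write $a_V=b^{n^3}$ with $b$ taking values in $V$. Then $\delta b$ is also constant on faces, so $\delta a_V\in B^2(\fr)$ by Theorem~\ref{thm:main}(iv). Thus $a$ and $a_W$ define the same element of $\mathcal S$, which proves (i).

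By projecting onto $W$, we see that a $W$-valued element of $B^2(\fr)$ is the coboundary of a $W$-valued element of $C^1(\fr)$. Hence $\mathcal S$, with the action of $\Aut P$, can be computed from the frames, the sets $\Omega_T$ and $W$-valued cochains alone.

For (ii), let $W\leq\CC^\times$ consist of the roots of unity whose order is invertible in $\FF$. Consider the subring of $\CC$ generated by $W$ and the inverses of those orders. It is integral over $\QQ$ or $\ZZ_{(p)}$, so it admits a homomorphism to $\FF$. This identifies $W$ with the group of all roots of unity in $\FF$. Every finite abelian subgroup of $G$ is split over both fields, with characters in $W$, so the frames correspond. By the first step in the proof of Proposition~\ref{prop:values}, the Lagrangian systems over either field are given by the same finite groups $\tilde\Gamma$, with scalars in $W$. The homomorphism matches their functions $\Phi$, so the sets $\Omega_T$ correspond as well. Since $p\nmid2n$, the previous paragraph applies to both fields with this $W$.
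\end{proof}

\begin{example}\label{ex:octahedron}
Let $P$ have three levels of two elements, each element lying below all elements of the higher levels. Its order complex is an octahedron.

(1) For $R=\QQ$ and $G=\ZZ/2$, the proof of Corollary~\ref{cor:finite} applies to the antipodal action on $P$. So the $18$-dimensional algebra $I(P,\QQ)$ has infinitely many pairwise non-isomorphic $\ZZ/2$-gradings.

(2) Let $2\in R^\times$, and let $G=\{1,h,k,l\}$ be the Klein group. Take the frame whose vertices are the levels, with groups $\langle h\rangle$, $\langle k\rangle$ and $\langle l\rangle$. It has one face $T$, and $U=1$. Put $\eta(\chi,\rho,\tau)=\chi(h)\rho(k)\tau(l)$. The markings give $\theta=1$ and $\theta=\eta$. In a Lagrangian system $\Gamma$ is $1$ or $G$. In the first case $\Phi=1$. In the second, the lifts are pairwise anticommuting involutions, so their product is a scalar $i$ with $i^2=-1$, and $\Phi=(1+i\eta)/8$. Each square root of $-1$ in $R$ arises in this way.

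Hence $\Omega_T$ consists of the functions equal to $1$ where $\eta=1$ and to a constant $\zeta\in\mu_4(R)$ where $\eta=-1$. They are all coboundaries, and $H^2(\fr)$ is trivial. The automorphisms of $P$ identify $\zeta$ with $\zeta^{-1}$. So there are three classes if $-1$ is a square in $R$, and two otherwise. This recovers \cite[Example 9.13]{HS}.
\end{example}

\begin{example}\label{ex:nonabelian}
Nonabelian groups $\Gamma$ are needed. Let $\tilde\Gamma=\FF_9^3$ with product
\[
(v,w,z)(v',w',z')=(v+v',\,w+w',\,z+z'+vw'-v'w),
\]
and let $G$ be its quotient by $0\times0\times\FF_3$, a nonabelian group of order $243$. Let $v$ range over $\FF_9$ and $z$ over a fixed complement of $\FF_3$ in $\FF_9$. The subgroups $\{(v,0,z)\}$, $\{(v,v,z)\}$ and $\{(0,v,z)\}$ map isomorphically onto abelian subgroups $H,K,L$ of $G$ of order $27$. Any two of these meet in the centre $U$, of order $3$, and have product $G$.

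Identify $\FF_3$ with $\mu_3(\CC)$. Then $\tilde\Gamma$ defines a Lagrangian system over $\CC$ with $\Gamma=G$. Condition (L2) holds because $vw'-v'w=1$ is solvable whenever $(v,w)\neq0$. Order $\wh H\sqcup\wh K\sqcup\wh L$ in three levels, characters in different levels being comparable when they agree on $U$. Theorem~\ref{thm:face} gives a $G$-grading of the incidence algebra, with a single face $T$, in which $\beta_T$ is nonzero on every pair of homogeneous generators. By the sufficiency part of its proof, any Lagrangian system for this grading has $K_0=K$. It therefore has $[\Gamma:U]=81$, that is, $\Gamma=G$.
\end{example}

\begin{remark}
As in \cite{HS}, the ring $R$ is assumed indecomposable throughout. For particular $P$ and $G$, applying Theorem~\ref{thm:main} still requires listing the frames and the groups $\tilde\Gamma$. When $P$ and $G$ are finite, this is a finite enumeration which depends on $R$ only through its invertible integers and its roots of unity. The remaining dependence on $R$ is in the homomorphism $\pi^*$.
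\end{remark}

\end{document}
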